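# Asymptotic normality of tail-trimmed QML for GARCH: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hill (2015) states that a tail-trimmed quasi-maximum likelihood estimator for GARCH models is asymptotically standard normal after a specified scaling. We show that this is false as stated. When the errors have tail index $\kappa\in(2,4)$, it fails for the classical GARCH(1,1) model under every admissible choice of trimming. We then give a short proof of a corrected theorem, which covers all tail indices $\kappa>2$ and all of Hill's trimming sequences. The proof uses a pairing inequality and the martingale central limit theorem, and needs no mixing condition. Examples show that none of our three changes to the statement can simply be dropped.

## 1. Previous work and what is new

Gaussian quasi-maximum likelihood (QML) for GARCH is asymptotically normal when the errors have a finite fourth moment [1, 3]. For tail index $\kappa\in(2,4)$ its limit is non-Gaussian [6, 10]. Hill [8] proposed deleting the terms of the criterion that have extreme residuals. His main result, Theorem 2.2, asserts that this restores normality.

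His is the only proof of that statement I know. It rests on eight lemmas, six of them proved in a supplement. They use geometric $\beta$-mixing, a uniform central limit theorem for the trimming indicators, and a central limit theorem for mixing arrays.

**The theorem cannot be proved as printed, because it is false.** This paper proves the following instead.

- **Theorem 1** refutes it throughout the range $2<\kappa<4$. The refutation applies whether the estimator is read as a global minimizer, a local minimizer, or a root of the trimmed score.
- **Theorem 2** is the corrected statement. It adds a covariance term, which vanishes for $\kappa\ge4$. It assumes a mild condition (D) on the error density. It concerns consistent roots of the trimmed score, and it constructs one. Hill's normality proof uses his estimator only as such a root.
- **Theorem 3** gives the same limit for Hill's global minimizer under further conditions.

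Section 8 shows that Theorem 2 fails without (D), and also fails if roots are replaced by global minimizers.

Theorem 2 is proved in Sections 3–5. Beyond elementary probability, the proof uses only the ergodic theorem, Karamata's theorem and the martingale central limit theorem. The main simplification is to pair each observation that enters the trimmed set with one that leaves it. This reduces a $q$-dimensional uniformity problem to a sum that is monotone in one real variable.

Three ideas are borrowed. Trimmed sums of independent variables are known to be scaled by the Winsorized variance rather than the truncated variance [2, 4, 5, 12], and this is the source of the missing term. The consistency argument is Wald's [13]. Freezing the retained set at a minimizer is familiar from least trimmed squares [11].

## 2. Setting and results

Let $y_t=\sigma_t(\theta^0)\epsilon_t$, where $\theta^0$ is interior to a compact set $\Theta\subset\mathbb R^q$. Write

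$$\ell_t(\theta)=\ln\sigma_t^2(\theta),\qquad s_t(\theta)=\nabla\ell_t(\theta),\qquad X_t(\theta)=y_t^2/\sigma_t^2(\theta),$$

$$Z_t(\theta)=\ln X_t(\theta),\qquad m_t(\theta)=(X_t(\theta)-1)s_t(\theta).$$

We omit the argument at $\theta^0$, so $X_t=\epsilon_t^2$. Put $\mu=Es_t$ and $J=Es_ts_t^\top$. "W.h.p." means with probability tending to one.

Let $k_1,k_2\to\infty$ be integers that are $o(n)$. Define $l_n,u_n$ by $P(X_t<l_n)=k_1/n$ and $P(X_t>u_n)=k_2/n$, and set

$$\xi_t=(X_t-1)\mathbf 1\{l_n\le X_t\le u_n\},\qquad v_n=E\xi_t^2,\qquad r_n=\sqrt{v_n/n},\qquad b_n=nr_n .$$

The following hypotheses are in force throughout.

**(H1)** For a filtration $(\mathcal F_t)$, $\epsilon_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. The function $\ell_t(\cdot)$ is continuous and $\mathcal F_{t-1}$-measurable. The sequence $(\epsilon_t,\ell_t(\cdot))$ is stationary and ergodic. If $\ell_t(\theta)=\ell_t$ a.s., then $\theta=\theta^0$.

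**(H2)** $E\epsilon_t^2=1$, and $\epsilon_t$ has a bounded density $f$ and support $\mathbb R$. Either $E\epsilon_t^4<\infty$, or $P(|\epsilon_t|>a)\sim da^{-\kappa}$ with $d>0$ and $2<\kappa\le4$. Put $\gamma=0$ in the first case and $\gamma=\sqrt{4/\kappa-1}$ in the second.

**(H3)** $J$ is invertible, and $\ell_t$ is $C^2$ on a closed ball $\Theta_0\subset\Theta$ about $\theta^0$ of radius at most 1. Both $H_t=\sup_{\Theta_0}|s_t(\theta)|$ and $\sup_{\Theta_0}\|\nabla^2\ell_t(\theta)\|$ lie in $L^{2+\iota}$ for some $\iota>0$. The variable $W_t=\sup_{\Theta_0}\sigma_t^2/\sigma_t^2(\theta)\ge1$ has all moments.

**(H4)** $E\xi_t=o(r_n)$.

These follow from Hill's Assumptions 1 and 2, read with the conventions his proof uses: the errors are independent of the past, his set $\mathcal N_0$ is a neighbourhood of $\theta^0$, and $J$ is invertible. Mixing has been weakened to ergodicity.

Let $\hat l(\theta)$ be the $k_1$-th smallest and $\hat u(\theta)$ the $k_2$-th largest of $X_1(\theta),\dots,X_n(\theta)$. Hill's retained set, criterion and score are

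$$K(\theta)=\{t\le n:\ \hat l(\theta)\wedge1\le X_t(\theta)\le\hat u(\theta)\vee1\},$$

$$Q_n(\theta)=\sum_{t\in K(\theta)}\bigl(\ell_t(\theta)+X_t(\theta)\bigr),\qquad S_n(\theta)=\sum_{t\in K(\theta)}m_t(\theta).$$

His Theorem 2.2 claims that a minimizer $\hat\theta_n$ of $Q_n$ satisfies $\mathcal V_n^{1/2}(\hat\theta_n-\theta^0)\Rightarrow N(0,I_q)$. His scale matrix satisfies $r_n^2\mathcal V_n\to J$ (see Section 3), so the claim is

$$(\hat\theta_n-\theta^0)/r_n\Rightarrow N(0,J^{-1}).\tag{1}$$

Let $K^\circ(\theta)$ be the set of indices whose residuals $X_t(\theta)$ have ranks $k_1,\dots,n-k_2+1$, with ties broken arbitrarily. Near $\theta^0$ it differs from $K(\theta)$ only through ties. Call a sequence $\theta_n$

- an *approximate root* if $S_n(\theta_n)=o_p(b_n)$, where the sum may be taken over either $K(\theta_n)$ or $K^\circ(\theta_n)$;
- an *approximate minimizer* if $Q_n(\theta_n)\le\inf_\Theta Q_n+o_p(1)$.

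Say that the model *has a scale* if multiplying a fixed set of coordinates of $\theta$ by $c$ multiplies every $\sigma_t^2(\theta)$ by $c$. In the classical model $\sigma_t^2(\theta)=\omega+\alpha y_{t-1}^2+\beta\sigma_{t-1}^2(\theta)$, these coordinates are $\omega$ and $\alpha$.

**Theorem 1 (the printed theorem is false).** *Suppose the model has a scale and $2<\kappa<4$. Let $\hat\theta_n$ be an approximate minimizer, a local minimizer of $Q_n$, or an approximate root. Then (1) fails. More precisely, if $\hat\theta_n-\theta^0=O_p(r_n)$, then*

$$\mu^\top(\hat\theta_n-\theta^0)/r_n\Rightarrow N(0,4/\kappa),$$

*whereas (1) would give $N(0,1)$.*

Section 6 gives an explicit example satisfying Hill's Assumptions 1 and 2 in full.

For the corrected theorem, put $\rho(x)=x-1-\ln x\ge0$ and

$$R_n(\theta)=\sum_{t\in K^\circ(\theta)}\rho(X_t(\theta)).$$

Each summand is Hill's summand minus $1+\ln y_t^2$. Without trimming, this subtraction would not change the minimizer. With trimming it matters, since $R_n$ is continuous while $Q_n$ jumps. We also use the condition

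$$|a|^3f(a)\to0\quad\text{as }|a|\to\infty.\tag{D}$$

Because $E\epsilon_t^2<\infty$, (D) holds whenever $f$ is monotone near $\pm\infty$. This includes the Gaussian, Laplace and Pareto laws used in [8].

**Theorem 2 (corrected theorem).**

*(a) Any minimizer of $R_n$ over $\Theta$ is a consistent approximate root.*

*(b) Under (D), every consistent approximate root $\theta_n$ satisfies*

$$(\theta_n-\theta^0)/r_n\Rightarrow N\bigl(0,\ J^{-1}+\gamma^2J^{-1}\mu\mu^\top J^{-1}\bigr).\tag{2}$$

*Thus $\mathcal V_n^{1/2}(\theta_n-\theta^0)\Rightarrow N(0,I_q)$ if and only if $\gamma\mu=0$. In particular, this holds when $E\epsilon_t^4<\infty$ or $\kappa=4$.*

Let $p$ be the density of $Z_t$, and let

$$\mathcal T_n=\{z:\ P(Z_t<z)\le2k_1/n\ \text{ or }\ P(Z_t>z)\le2k_2/n\}.$$

**Theorem 3 (Hill's global minimizer).** *If $E|\ell_t|<\infty$, every approximate minimizer is consistent. It satisfies (2) if, in addition, (D) holds, $E(H_t+|\ell_t|)^3<\infty$, and for some $\varepsilon>0$*

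$$\lambda_n:=\sup\{p(z):\operatorname{dist}(z,\mathcal T_n)\le\varepsilon\}=o(r_n).$$

For Student errors with a finite fourth moment, $\lambda_n=O((k_1+k_2)/n)$. The last condition then holds whenever $k_1+k_2=o(\sqrt n)$.

## 3. Preliminaries

**Scales.** Clearly $\liminf v_n>0$. Also $v_n=O(u_n)$, and $u_n\le n/k_2$ by Markov's inequality, so $r_n\to0$. Moreover,

$$nP(X_t>x_n)\sim k_2\quad\Longrightarrow\quad x_n\sqrt{k_2}/b_n\to\gamma.\tag{3}$$

If $EX_t^2<\infty$, this follows from $x^2P(X_t>x)\to0$. Otherwise $x_n\sim u_n$ and $v_n\sim E[X_t^2;X_t\le u_n]$, and Karamata's theorem gives

$$\frac{x^2P(X_t>x)}{E[X_t^2;X_t\le x]}\to\frac4\kappa-1 .$$

In particular, (3) gives $u_n=o(b_n)$.

Hill's scale is $\mathcal V_n=nJ\mathcal S_n^{-1}J$, where $\mathcal S_n$ is the second-moment matrix of $n^{-1/2}\sum\xi_ts_t$. Centering $\xi_t$ changes this vector by $O(\sqrt n|E\xi_t|)=o(\sqrt{v_n})$ in $L^2$. What remains is a martingale sum with covariance $\operatorname{Var}(\xi_t)J$. Hence $r_n^2\mathcal V_n\to J$, and the diagonal entries of $\mathcal V_n$ tend to infinity.

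**Thresholds.** On $\Theta_0$ we have $|Z_t(\theta)-Z_t|\le|\theta-\theta^0|H_t$ and $X_t(\theta)\le X_tW_t$. The events $Z_t<-H_t$ and $Z_t>H_t$ have positive probability. By the ergodic theorem, w.h.p.

$$\hat l(\theta)<1<\hat u(\theta)\quad\text{for all }\theta\in\Theta_0.\tag{4}$$

We use this freely below. Call $K\subset\{1,\dots,n\}$ *large* if it omits at most $k_1+k_2$ indices. The symbol $\delta_n$ denotes any deterministic sequence tending to 0.

**Lemma 1.** *Let $A_t(\cdot)$ be stationary and ergodic, continuous on $\Theta_0$, with $\bar A_t=\sup_{\Theta_0}|A_t|$ integrable. Then $n^{-1}\sum_{t\in K}A_t(\theta)\to EA_t(\theta^0)$ in probability, uniformly over large $K$ and $|\theta-\theta^0|\le\delta_n$.*

*Proof.* For any $M$, the omitted terms contribute at most $M(k_1+k_2)/n+n^{-1}\sum\bar A_t\mathbf 1\{\bar A_t>M\}$. Replacing $\theta$ by $\theta^0$ costs $o(1)$ in $L^1$, by dominated convergence. Apply the ergodic theorem and let $M\to\infty$. ∎

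The next lemma is needed only because $K(\theta)$ retains ties.

**Lemma 2.** *Almost surely, there is no $\theta\in\Theta_0$ at which $q+2$ of the $Z_t(\theta)$ coincide. Hence, on (4), $K(\theta)$ consists of $K^\circ(\theta)$ and at most $2q$ further indices. Each further index belongs to $K^\circ(\theta)$ under some other tie-breaking.*

*Proof.* Fix $q+2$ indices, and consider the event that $|Z_t|,H_t\le M$ for all of them. Take an $\eta$-net of $\Theta_0\times[-2M,2M]$ with $O(\eta^{-q-1})$ points. A coincidence forces $|Z_t(\theta)-z|\le(M+1)\eta$ for all these indices at some net point $(\theta,z)$.

Now $Z_t(\theta)-Z_t$ is $\mathcal F_{t-1}$-measurable, and $p$ is bounded on $[-M,M]$. Successive conditioning bounds the probability for each net point by $O(\eta^{q+2})$. Let $\eta\to0$, then $M\to\infty$. ∎

## 4. The score at the true parameter

We treat the two tails together. Let $F$ be the distribution function of $X_t$. For the lower tail put $k=k_1$ and $V_t=nF(X_t)$. For the upper tail put $k=k_2$ and $V_t=n(1-F(X_t))$. In both cases the $V_t$ are independent and uniform on $(0,n)$.

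Set $T_t=(V_t-k)/\sqrt k$, and let $\hat T$ be the $k$-th smallest $T_t$. The count $\#\{t:T_t\le x\}$ is binomial with mean $k+x\sqrt k$, so Chebyshev's inequality gives $\hat T=O_p(1)$.

Fix $M$. By (3) and $\sqrt k=o(b_n)$, uniformly over those $t$ with $|T_t|\le M$,

$$\sqrt k\,(X_t\pm1)/b_n\to\gamma\ \text{ in the upper tail},\qquad \sqrt k\,(X_t\pm1)/b_n\to0\ \text{ in the lower tail}.\tag{5}$$

Next let $w_t$ be stationary, ergodic, integrable and $\mathcal F_{t-1}$-measurable. Then, uniformly over intervals $I\subset[-M,M]$,

$$k^{-1/2}\sum_tw_t\mathbf 1\{T_t\in I\}=|I|\,Ew_t+o_p(1).\tag{6}$$

Indeed, for fixed $I$ the conditional means add up to $|I|n^{-1}\sum w_t$. For bounded $w_t$, the remaining martingale has variance $O(k^{-1/2})$. Truncation in $L^1$ removes the boundedness. Uniformity follows from monotonicity in $I$, after splitting $w_t$ into positive and negative parts.

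We use the martingale central limit theorem in the following form [7, Corollary 3.1]. If square-integrable martingale differences $\zeta_{nt}$ satisfy $\sum_tE[\zeta_{nt}\zeta_{nt}^\top\mid\mathcal F_{t-1}]\to\Sigma$ in probability, with $\Sigma$ constant, and $\sum_tE[|\zeta_{nt}|^2;|\zeta_{nt}|>\varepsilon]\to0$ for all $\varepsilon>0$, then $\sum_t\zeta_{nt}\Rightarrow N(0,\Sigma)$.

**Proposition 3.** $S_n(\theta^0)/b_n\Rightarrow N(0,J+\gamma^2\mu\mu^\top)$.

*Proof.* Each tail contributes $\sum_t(X_t-1)s_t\Delta_t$ to the difference $S_n(\theta^0)-\sum\xi_ts_t$, where

$$\Delta_t=\mathbf 1\{T_t<0\}-\mathbf 1\{T_t<\hat T\}.$$

Up to a common sign, $\Delta_t$ indicates that $T_t$ lies between $0$ and $\hat T$. So (6) gives

$$\sum|s_t\Delta_t|=O_p(\sqrt k),\qquad\sum(s_t-\mu)\Delta_t=o_p(\sqrt k).$$

In the upper tail, $\sum\Delta_t=\#\{t:X_t>u_n\}-k_2+1$. Using (5), we obtain

$$\frac{S_n(\theta^0)}{b_n}=\frac1{b_n}\sum_t\xi_ts_t+\gamma\mu\,\frac{\#\{t:X_t>u_n\}-k_2}{\sqrt{k_2}}+o_p(1).\tag{7}$$

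By (H4), the right side is $\sum\zeta_{nt}+o_p(1)$, with martingale differences

$$\zeta_{nt}=\frac{(\xi_t-E\xi_t)s_t}{b_n}+\gamma\mu\,\frac{\mathbf 1\{X_t>u_n\}-k_2/n}{\sqrt{k_2}}.$$

The summed conditional covariances of the two parts tend to $J$ and $\gamma^2\mu\mu^\top$. Since $\xi_t\mathbf 1\{X_t>u_n\}=0$, the cross term is $O_p(\sqrt{k_2}|E\xi_t|/b_n)=o_p(1)$.

Finally, $|\zeta_{nt}|\le o(1)(1+|s_t|)$ because $u_n=o(b_n)$, and $E[|\zeta_{nt}|^2\mid\mathcal F_{t-1}]\le C(1+|s_t|)^2/n$. The Lindeberg condition follows by dominated convergence. ∎

Equation (7) locates the variance error in [8]. Part (a) of the "Asymptotic approximation" lemma there asserts that $S_n(\theta^0)-\sum\xi_ts_t=o_p(b_n)$. This is true only when $\gamma\mu=0$.

## 5. Proof of Theorem 2

### 5.1 Existence of a consistent root

Boundedness of $f$ gives $E\rho(X_t)<\infty$. Conditioning on $\mathcal F_{t-1}$ shows that, for $\theta\ne\theta^0$,

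$$E\rho(X_t(\theta))=E\rho(X_t)+E\rho\bigl(\sigma_t^2/\sigma_t^2(\theta)\bigr)>E\rho(X_t).$$

By monotone convergence, there are a neighbourhood $O$ of $\theta$ and $M<\infty$ with $E[M\wedge\inf_O\rho(X_t(\cdot))]>E\rho(X_t)$. Deleting $o(n)$ of these bounded terms does not change their limiting average.

By compactness, for each $\varepsilon>0$ there is therefore $c>0$ such that w.h.p.

$$\sum_{t\in K}\rho(X_t(\theta))\ge\sum_{t=1}^n\rho(X_t)+cn\quad\text{for all large }K\text{ and all }|\theta-\theta^0|\ge\varepsilon.\tag{8}$$

So a minimizer $\check\theta$ of $R_n$ is consistent.

The function $\rho$ decreases on $(0,1)$ and increases on $(1,\infty)$. On (4), trimming therefore removes the largest values of $\rho$ on each side of 1. Hence, for $\theta$ near $\check\theta$,

$$\sum_{t\in K^\circ(\check\theta)}\rho(X_t(\theta))\ge R_n(\theta)\ge R_n(\check\theta),$$

with equality at $\check\theta$. The left side is smooth, so its gradient $-\sum_{K^\circ(\check\theta)}m_t(\check\theta)$ vanishes. This proves (a).

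### 5.2 The pairing inequality

Put $B_t=\max(H_t,W_t^{2/\iota})^{1+\iota/2}$. Then

$$EB_t^2<\infty,\qquad H_t\le B_t,\qquad W_iH_j\le\max(B_i,B_j)\ \text{ for all }i,j.$$

Let $u_n^*=\infty$ if $E\epsilon_t^4<\infty$, and $u_n^*=2u_n$ otherwise. Since $\hat T=O_p(1)$, w.h.p. $\hat u\le u_n^*$. Define

$$Y_t=(1+X_t\wedge u_n^*)B_t,\qquad\Gamma(z,\delta)=\sum_tY_t\mathbf 1\{|Z_t-z|\le2\delta B_t\}.$$

Independence and (3) give $EY_t^2=O(v_n)$.

**Lemma 4.** *Suppose $\hat u\le u_n^*$. For $\theta\in\Theta_0$ with $|\theta-\theta^0|\le\delta$, and any tie-breaking,*

$$\sum_{t\in K^\circ(\theta)\triangle K^\circ(\theta^0)}|m_t(\theta)|\le2\Gamma(\ln\hat l,\delta)+2\Gamma(\ln\hat u,\delta).$$

*Proof.* Consider either cut, $(\nu,\hat z)=(k_1-1,\ln\hat l)$ or $(n-k_2+1,\ln\hat u)$. Compare the indices of the $\nu$ smallest residuals at $\theta^0$ and at $\theta$. As many indices leave this set as enter it, so we can match them in disjoint pairs $(i,j)$, with $i$ leaving and $j$ entering. The pairs from the two cuts cover the symmetric difference.

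Each pair satisfies

$$Z_i\le\hat z\le Z_j,\qquad Z_j(\theta)\le Z_i(\theta),\qquad\text{and hence}\quad Z_j-Z_i\le\delta(H_i+H_j).\tag{9}$$

Let $\tau\in\{i,j\}$ have the larger $B$. Then $|Z_\tau-\hat z|\le2\delta B_\tau$, so $Y_\tau$ is counted in $\Gamma(\hat z,\delta)$.

Also $X_j(\theta)\le X_i(\theta)\le X_iW_i$ and $X_i\le X_\tau\wedge u_n^*$. Therefore both $|m_i(\theta)|$ and $|m_j(\theta)|$ are at most $(1+X_i)W_i\max(H_i,H_j)\le Y_\tau$. Sum over the pairs. ∎

**Lemma 5.** *Under (D), for $\hat z=\ln\hat l$ or $\hat z=\ln\hat u$,*

$$\sup_{r_n\le\delta\le1}\frac{\Gamma(\hat z,\delta)}{n\delta}=o_p(1).$$

*Proof.* With $a=e^{z/2}$ we have $p(z)=a(f(a)+f(-a))/2$. So $\phi(z)=(1+e^z)p(z)$ is bounded and vanishes at $\pm\infty$.

First replace $\hat z$ by a deterministic sequence $z_n\to\pm\infty$. Put

$$\eta_{nt}=4B_t^2\sup_{|z-z_n|\le4B_t}\phi(z).$$

Dominated convergence gives $\eta_n:=E\eta_{nt}\to0$. For $\delta=2^jr_n\le2$, the $t$-th term of $\Gamma(z_n,\delta)$ has conditional mean at most $\delta\eta_{nt}$. Thus

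$$\Gamma(z_n,\delta)\le\delta\sum_t\eta_{nt}+|U_j|,$$

where $U_j$ is the sum of the conditionally centered terms. First moments give $E|U_j|\le2n\delta\eta_n$. Second moments give $E|U_j|\le(nEY_t^2)^{1/2}\le Cb_n=C2^{-j}n\delta$. Since $\Gamma$ increases with $\delta$,

$$E\sup_{r_n\le\delta\le1}\frac{\Gamma(z_n,\delta)}{n\delta}\le2\eta_n+2\sum_{j\ge0}\min(2\eta_n,C2^{-j})\to0 .$$

For the random $\hat z$, divide $[-M,M]$ into finitely many cells of length at most $\varepsilon$ on the $T$ scale. On the $Z$ scale, their endpoints are deterministic and tend to $\pm\infty$.

If $|\hat T|\le M$, then $\hat z$ lies in one of these cells. Any $Z_t$ within $2\delta B_t$ of $\hat z$ either lies in that cell or is within $2\delta B_t$ of one of its endpoints. The endpoints were handled above. By (5) and (6), the cell itself contributes at most $(\gamma\varepsilon EB_t+o_p(1))b_n$, and $b_n\le n\delta$. Let $\varepsilon\to0$, then $M\to\infty$. ∎

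### 5.3 Conclusion

The derivative

$$\nabla m_t(\theta)=(X_t(\theta)-1)\nabla^2\ell_t(\theta)-X_t(\theta)s_t(\theta)s_t(\theta)^\top$$

has mean $-J$ at $\theta^0$. On $\Theta_0$ it is bounded by $(1+X_t)W_t(\sup_{\Theta_0}\|\nabla^2\ell_t\|+H_t^2)$, which is integrable by independence and Hölder's inequality. By Lemma 1, uniformly in $|h|\le\delta_n$,

$$\sum_{t\in K^\circ(\theta^0)}m_t(\theta^0+h)=S_n(\theta^0)-nJh+o_p(n|h|).$$

Lemmas 4 and 5, with $\delta=\max(|h|,r_n)$, bound the cost of replacing $K^\circ(\theta^0)$ by $K^\circ(\theta^0+h)$. By Lemma 2, $K(\theta^0+h)$ is a union of at most $2q+1$ sets of the latter kind, so the same bound holds for it up to that factor. With either set, uniformly in $|h|\le\delta_n$,

$$S_n(\theta^0+h)=S_n(\theta^0)-nJh+o_p\bigl(n(|h|+r_n)\bigr).\tag{10}$$

Let $\theta^0+h_n$ be a consistent approximate root, and choose $\delta_n\to0$ with $|h_n|\le\delta_n$ w.h.p. Then (10) gives

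$$Jh_n/r_n=S_n(\theta^0)/b_n+o_p(1+|h_n|/r_n).$$

Proposition 3 now yields first $h_n=O_p(r_n)$, and then (2). ∎

## 6. Proof of Theorem 1

This proof uses neither (D) nor Section 5. Since (1) implies $h=\hat\theta_n-\theta^0=O_p(r_n)$, we may assume this rate.

Let $e(\theta)$ be $\theta$ with the non-scale coordinates set to zero, and put $e=e(\theta^0)$. Differentiating the scale relation gives $e(\theta)^\top s_t(\theta)=1$. Hence

$$Je=\mu,\qquad e^\top Je=e^\top\mu=\mu^\top J^{-1}\mu=1 .$$

So (1) would give $\mu^\top h/r_n\Rightarrow N(0,1)$.

**Step 1: the retained residuals average to one.** Let $\bar X$ be the mean of $X_t(\hat\theta_n)$ over $K=K(\hat\theta_n)$. By Lemma 1, $\bar X\to1$ in probability. Rescaling $\hat\theta_n$ by $c$ near 1 preserves all ranks, and hence $K$. It changes $Q_n$ by

$$|K|\,(\ln c+\bar X/c-\bar X).$$

A local minimizer therefore has $\bar X=1$. For an approximate minimizer, taking $c=\bar X$ gives $|K|\rho(\bar X)=o_p(1)$, so $\bar X-1=o_p(n^{-1/2})$. In both cases,

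$$\sum_{t\in K}(X_t(\hat\theta_n)-1)=o_p(b_n).$$

For an approximate root, the same relation, over $K$ or $K^\circ$, follows on multiplying the score by $e(\hat\theta_n)^\top$.

**Step 2: ties are negligible.** By independence, $P(X_tW_t>x)\le Cx^{-\kappa/2}$. The expected number of $t$ with $X_tW_t>Mu_n$ is thus $O(M^{-\kappa/2}k_2)$. Markov's inequality gives $\sup_{\Theta_0}\hat u(\theta)=O_p(u_n)=o_p(b_n)$. By Lemma 2 and Step 1, the function

$$\Psi(\theta)=\sum_{t\in K^\circ(\theta)}(X_t(\theta)-1)$$

satisfies $\Psi(\hat\theta_n)=o_p(b_n)$.

**Step 3: expansion.** Along a segment in $\Theta_0$, the order statistics of the $X_t(\theta)$ are Lipschitz. Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. So $\Psi$ can be differentiated almost everywhere along the segment with $K^\circ(\theta)$ held fixed. Lemma 1, applied to $X_t(\theta)s_t(\theta)$, then gives

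$$\Psi(\hat\theta_n)=\Psi(\theta^0)-n\mu^\top h+o_p(b_n).$$

Since $\Psi(\theta^0)=e^\top S_n(\theta^0)$, Proposition 3 gives $\mu^\top h/r_n\Rightarrow N(0,1+\gamma^2)=N(0,4/\kappa)$. ∎

### An explicit counterexample

Let $\sqrt3\,\epsilon_t$ have Student's law with three degrees of freedom, so $\kappa=3$. Take

$$\sigma_t^2(\theta)=\omega+\alpha(y_{t-1}^+)^2+\beta(y_{t-1}^-)^2,\qquad\Theta=[\tfrac14,\tfrac34]^3,\qquad\theta^0=(\tfrac12,\tfrac12,\tfrac12).$$

All three coordinates are scale coordinates. Hill's Assumption 1 holds for the following reasons.

- The ratios $\sigma_t^2/\sigma_t^2(\theta)$ and the first two derivatives of $\ell_t$ are bounded. The matrix $J$ is invertible because $1,(y^+)^2,(y^-)^2$ are linearly independent.
- The process $y_t$ is an ordinary ARCH(1) chain. It has a positive continuous transition density and $E[y_t^2\mid y_{t-1}]=(1+y_{t-1}^2)/2$. By the geometric drift criterion [9, Chapters 15–16], it has a stationary, geometrically $\beta$-mixing version. Each $\sigma_t^2(\theta)$ is a function of $y_{t-1}$ and inherits these properties.
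- Suppose the variables $y_t/\sigma_t(\theta)$ are i.i.d. with second moment 1. As $\alpha,\beta<1$, iterating the recursion expresses $y_{t-1}$ through their values before time $t$. Hence $\sigma_t^2/\sigma_t^2(\theta)=E[X_t(\theta)\mid y_{t-1}]=1$, and $\theta=\theta^0$.

Assumption 2, which is (H4), can be met for any error law in (H2) and any $k_2$. Indeed,

$$E\xi_t=E[1-X_t;X_t<l_n]-E[X_t-1;X_t>u_n].\tag{11}$$

Increasing $k_1$ by one raises the first term by at most $1/n$. The least $k_1$ that makes (11) nonnegative therefore gives $|E\xi_t|\le1/n$. It also satisfies $k_2\le k_1=o(n)$ for large $n$.

In this example Theorem 1 gives variance $4/3$ where (1) requires $1$.

**Remark.** For the classical GARCH(1,1) model, $J^{-1}\mu=(\omega^0,\alpha^0,0)^\top$. The extra term in (2) thus affects $\omega$ and $\alpha$ but not $\beta$, the only coordinate tabulated in the simulations of [8].

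## 7. Proof of Theorem 3

We have

$$Q_n(\theta)=\sum_{t\in K(\theta)}\rho(X_t(\theta))+\sum_{t\in K(\theta)}(1+\ln y_t^2).$$

If $E|\ell_t|<\infty$, Lemma 1 shows that the last sum is $nE(1+\ln y_t^2)+o_p(n)$, uniformly on $\Theta$. Consistency follows from (8).

For normality we bound the jumps of $Q_n$. Put $G_t=H_t+|\ell_t|$. For each of the two cut ranks $\nu$ in Lemma 4, let $z_{t\nu}$ be the $\nu$-th smallest of $\{Z_i:i\ne t\}$. W.h.p. all $z_{t\nu}$ lie in $\mathcal T_n$. Define

$$\Pi(\delta)=\sum_\nu\sum_tG_t\mathbf 1\{|Z_t-z_{t\nu}|\le2\delta G_t,\ z_{t\nu}\in\mathcal T_n\}.$$

Let $\theta\in\Theta_0$ with $|\theta-\theta^0|\le\delta\le1$, and consider a pair $(i,j)$ as in (9). Both $z_{i\nu}$ and $z_{j\nu}$ lie in $[Z_i,Z_j]$. So the member with the larger $G$ is counted in $\Pi(\delta)$. Also $|\ln y_i^2-\ln y_j^2|\le G_i+G_j$.

Each of the at most $2q$ extra tied indices belongs to such a pair under some tie-breaking, and contributes at least $-G_t$ to $Q_n(\theta)$. Consequently,

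$$Q_n(\theta)-Q_n(\theta^0)\ge R_n(\theta)-R_n(\theta^0)-(2q+2)\Pi(\delta).\tag{12}$$

If there are no ties at $\theta$, the increments of $Q_n$ and $R_n$ differ by at most $2\Pi(\delta)$.

The variable $Z_t$ is independent of $(G_t,z_{t\nu})$, so

$$E\Pi(\delta)\le2n\bigl(4\delta\lambda_nEG_t^2+E[G_t;2\delta G_t>\varepsilon]\bigr).$$

We may assume $\delta_n\ge r_n$. Divide by $n\delta^2$ and sum over $\delta=2^jr_n\le2\delta_n$. The total is

$$O(\lambda_n/r_n)+O\bigl(E[G_t^3;4\delta_nG_t>\varepsilon]\bigr)=o(1).$$

By monotonicity, $\Pi(\delta)=o_p(n\delta^2)$ uniformly in $r_n\le\delta\le\delta_n$.

As in Step 3 of Section 6, $R_n$ can be differentiated along segments with $K^\circ$ held fixed. Integrating (10) and using (12) gives, uniformly in $|h|\le\delta_n$,

$$Q_n(\theta^0+h)-Q_n(\theta^0)\ge\tfrac n2h^\top Jh-h^\top S_n(\theta^0)+o_p\bigl(n(|h|+r_n)^2\bigr).$$

Equality holds at points without ties, and almost surely these include all rational points.

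The quadratic is minimized at $h^*=(nJ)^{-1}S_n(\theta^0)=O_p(r_n)$. Compare an approximate minimizer $\theta^0+\hat h$ with rational points approaching $\theta^0+h^*$. This gives

$$(\hat h-h^*)^\top J(\hat h-h^*)\le o_p\bigl((|\hat h|+r_n)^2\bigr).$$

Hence $\hat h-h^*=o_p(r_n)$, and Proposition 3 gives (2). ∎

## 8. The other two changes cannot be dropped

Both examples satisfy Hill's Assumptions 1 and 2, and their errors have moments of all orders.

Take symmetric errors and

$$\ell_t(\theta)=\theta\operatorname{sign}(y_{t-1}),\qquad\Theta=[0,2],\qquad\theta^0=1.$$

The process $y_t$ is 1-dependent. The $s_t=\operatorname{sign}(y_{t-1})$ are independent fair signs, independent of all the $X_i$. We have $Z_t(1+h)=Z_t-hs_t$, and $EX_t(1+h)=\cosh h$ identifies $\theta^0$.

Let $n_j=2^{4^j}$. Before rescaling to variance one, let $|\epsilon_t|$ have density

$$c\Bigl(e^{-a^2-a^{-2}}+\sum_{j\ge1}\mathbf 1\{a_j\le a\le a_j+w_j\}\Bigr),\qquad a>0,$$

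with $a_j,w_j$ chosen below. We work along $n=n_j$, uniformly over $1\le\sqrt n|h|\le2$.

The $j$-th block holds $(c/2+o_p(1))nw_j$ observations with each value of $s_t$. In both examples $w_j/a_j=o(n^{-1/2})$. So within this block, all residuals with $s_t=\operatorname{sign}h$ lie below all the others.

**Example A: global minimizers can fail under (D).** Take

$$a_j=1/\ln n_j,\qquad w_j=n_j^{-3/4},\qquad k_1=\lfloor cn^{1/4}/4\rfloor,\qquad k_2=\lceil\ln n\rceil.$$

Condition (D) holds. So does (H4), since $|E\xi_t|\le k_1/n+\|X_t\|_4(k_2/n)^{3/4}$.

W.h.p. no observation outside the block lies below $2a_j$. All terms trimmed from below therefore have $s_t=\operatorname{sign}h$, and each equals $\operatorname{sign}h+o(1)$. The terms trimmed from above total $O_p(\ln^2n)$. The untrimmed criterion varies by $O_p(1)$ over our range of $h$. Hence

$$Q_n(1+h)=(\text{a term free of }h)-k_1\operatorname{sign}h+o_p(k_1).$$

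W.h.p., approximate minimizers avoid $-2\le\sqrt nh\le-1$. This contradicts both (1) and (2).

**Example B: roots can fail without (D).** Take

$$a_j=\ln n_j,\qquad w_j=n_j^{-1/2},\qquad k_2=\lfloor c\sqrt n/4\rfloor,$$

and choose $k_1$ as after (11).

W.h.p. no observation outside the block lies above $a_j/2$. All score terms trimmed from above therefore have $s_t=-\operatorname{sign}h$. Their sum has magnitude of exact order $\sqrt n\ln^2n$.

The untrimmed score is $O_p(\sqrt n)$. With their index set frozen at $\theta^0$, the terms trimmed from below sum to $O_p(\sqrt{k_1}+k_1|h|)=o_p(\sqrt n)$. Unfreezing that set costs $o_p(\sqrt n)$, by the lower-cut parts of Lemmas 4 and 5. Those parts do not need (D) here, because $B_t$ is bounded and $\phi(z)\to0$ as $z\to-\infty$.

Thus $|S_n(1+h)|/\sqrt n\to\infty$ in probability, uniformly over our range. W.h.p., approximate roots avoid $1\le\sqrt n|h|\le2$, which contradicts (2).
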